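# A short proof of root-n recovery of vanishing polynomials from noisy points

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Sanz, Mordant, Samperio and Sen estimate the polynomials of degree at most $g$ that vanish on a sequence of points observed with Gaussian noise. Their main theorem states that thresholding the spectrum of a debiased moment matrix recovers this space at rate $n^{-1/2}$. We give a one-page proof, with an explicit finite-sample bound, using only the rotation invariance of the Gaussian law, Pythagoras' theorem and Markov's inequality. For i.i.d. latent points we obtain their theorem under a weaker moment assumption. For deterministic latent points the printed statement omits a nondegeneracy condition and is false without it. We show that, under the printed hypotheses, the condition we use is equivalent to the printed conclusion.

## 1. The theorem

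### Setting

Fix $d,g\ge1$ and a known positive semidefinite $d\times d$ matrix $\Sigma$. We observe
$$X_j=\theta_j+\varepsilon_j\in\mathbb R^d,\qquad j=1,\dots,n,$$
where the $\varepsilon_j$ are independent $N(0,\Sigma)$ vectors. The latent sequence $(\theta_j)_{j\ge1}$ is deterministic unless stated otherwise. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm.

Let $\phi(x)$ be the vector of all monomials of degree at most $g$, and put $\Phi(x)=\phi(x)\phi(x)^\top$. Identify a coefficient vector $p$ with the polynomial $p(x)=p^\top\phi(x)$. The object to be estimated is
$$J=\{p:\ p(\theta_j)=0\text{ for all }j\ge1\}.$$
With $\eta\sim N(0,\Sigma)$ and $i=\sqrt{-1}$, define
$$H(x)=\mathbb E\,\Phi(x+i\eta),\qquad M_n=\frac1n\sum_{j=1}^n\Phi(\theta_j),\qquad \hat M_n=\frac1n\sum_{j=1}^nH(X_j).$$
The matrix $H(x)$ is symmetric. Its entries are polynomials of degree at most $2g$, and they are real because $\eta$ and $-\eta$ have the same law. The matrix $\hat M_n$ is the debiased moment matrix of [1]; the appendix translates between the two notations. Note that $M_np=0$ for all $p\in J$.

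Given a cutoff $r_n>0$, let $\hat J_n$ be the span of the eigenvectors of $\hat M_n$ with eigenvalue at most $r_n$. Let $\Pi$ and $\hat\Pi_n$ be the orthogonal projections onto $J$ and $\hat J_n$. Call $(r_n)$ *admissible* if $r_n\to0$ and $\sqrt n\,r_n\to\infty$.

The main theorem of [1], Theorem 4.5, asserts that for every admissible cutoff
$$\|\hat\Pi_n-\Pi\|=O_{\mathbb P}(n^{-1/2}).\tag{R}$$
Its hypothesis, Assumption 4.1 there, has two parts:

- **(A1)** $\frac1n\sum_{j\le n}\operatorname{Cov}(\operatorname{vec}H(X_j))$ converges.
- **(A2)** $\frac1n\sum_{j\le n}|\theta_j|^{4g}\,\mathbf 1\{|\theta_j|^{2g}>\delta\sqrt n\}\to0$ for every $\delta>0$.

### Results

Put $w(\theta)=\operatorname{tr}\operatorname{Cov}(\operatorname{vec}H(\theta+\varepsilon_1))$, and
$$v_n=\frac1n\sum_{j=1}^n w(\theta_j),\qquad \gamma_n=\min_{p\perp J,\ |p|=1}\ \frac1n\sum_{j=1}^np(\theta_j)^2 .$$
The minimum is over a nonempty set because $1\notin J$. It is the least eigenvalue of $M_n$ on $J^\perp$. Consider the conditions
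$$\text{(V)}\quad\sup_n v_n<\infty,\qquad\qquad\text{(G)}\quad\liminf_n\gamma_n>0 .$$
Taking traces shows that (A1) implies (V). We never need (A2).

**Theorem 1.** *For every $n$ with $0<r_n\le\gamma_n/2$ and every $t>0$,*
$$\mathbb P\big(\sqrt n\,\|\hat\Pi_n-\Pi\|>t\big)\ \le\ \frac{v_n}{n\,r_n^2}+\frac{4v_n}{\gamma_n^2\,t^2}.\tag{1}$$
*In particular, (V) and (G) imply (R) for every admissible cutoff.*

For i.i.d. points, (G) is automatic. In this case [1, Remark 4.1] asks for $4g$ moments.

**Corollary 2.** *Let the $\theta_j$ be i.i.d. and independent of the noise, with $\mathbb E|\theta_1|^{4g-2}<\infty$. Then (R) holds for every admissible cutoff.*

Condition (G) is not assumed in [1]. It is claimed as a step in the proof of Lemma 4.4 there, but it does not follow from (A1) and (A2). Section 4 gives a counterexample on the unit circle, for which (R) also fails. The next result shows that assuming (G) loses nothing.

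**Theorem 3.** *Suppose that (V) holds and (G) fails.*

*(a) For some admissible cutoff, $\hat\Pi_n$ does not converge to $\Pi$ in probability.*

*(b) If $\Sigma$ is positive definite and $J\neq\{0\}$, then (R) fails for every cutoff sequence.*

Thus, under the hypotheses of [1, Theorem 4.5], its conclusion holds if and only if (G) holds. Theorem 1 therefore proves that theorem for every latent sequence for which it is true, with arbitrary $d$, $g$, $\Sigma$ and $\dim J$.

### Previous work and what is new

For a single equation, debiased moment matrices are known as *adjusted least squares*. Kukush, Markovsky and Van Huffel [2] introduced the method for quadrics and proved consistency. Markovsky and Shklyar extended it to general hypersurfaces; see Usevich and Markovsky [3]. Shklyar's consistency theorem, restated in [3, §2], assumes the case $\dim J=1$ of (G). For plane conics, Shklyar [4] proved asymptotic normality under sixth-moment and rank conditions. These works also estimate an unknown noise level, which neither [1] nor this note does.

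For $J$ of arbitrary and unknown dimension, the only proof of (R) that I know is the argument of [1]. It has five stages:

1. Unbiasedness is derived from an isomorphism with symmetric tensors and two Gaussian tensor-moment theorems of [5].
2. The Lindeberg–Feller theorem and Kolmogorov's strong law are applied to $\hat M_n$.
3. The kernels of $M_n$ are shown to stabilize, and Weyl's inequalities locate the eigenvalues of $\hat M_n$.
4. A separate argument identifies $\dim\hat J_n$.
5. The Davis–Kahan theorem [6], in the form given in [7], bounds the error.

Here a symmetry argument replaces stage 1, and additivity of variance replaces stage 2. One application of Pythagoras' theorem replaces stages 3–5. It shows both which side of the cutoff an eigenvector falls on and how far it is from $J$ or $J^\perp$. We never order or match eigenvalues, and we never compare dimensions. The proof of Theorem 1 uses no limit theorem and no perturbation theorem.

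Two ideas are borrowed. Cancelling real noise by adding imaginary noise is a device from measurement-error theory, going back to Stefanski [8]. Examining the residual of an approximate eigenvector is the classical starting point of results such as [6]. The contributions of this note are the short proof, the bound (1), the weaker moment hypotheses, and the exact range of validity of the theorem.

## 2. Proof of Theorem 1

**Lemma 4.** *If $\varepsilon\sim N(0,\Sigma)$, then $\mathbb E\,H(\theta+\varepsilon)=\Phi(\theta)$ for every $\theta\in\mathbb R^d$.*

*Proof.* Take $\eta$ independent of $\varepsilon$ and put $\zeta=\varepsilon+i\eta$, so that $\mathbb E\,H(\theta+\varepsilon)=\mathbb E\,\Phi(\theta+\zeta)$. For real $s$, the real and imaginary parts of $e^{is}\zeta$ are again independent $N(0,\Sigma)$ vectors. Hence a monomial $m$ of degree $k\ge1$ satisfies $\mathbb E\,m(\zeta)=e^{iks}\,\mathbb E\,m(\zeta)$ for all $s$, which forces $\mathbb E\,m(\zeta)=0$. So when $\Phi(\theta+\zeta)$ is expanded in powers of $\zeta$, only the constant term $\Phi(\theta)$ contributes to the mean. ∎

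**Lemma 5.** *Let $M$ and $\hat M=M+\Delta$ be real symmetric matrices. Suppose that $M$ vanishes on a subspace $J$ and that its eigenvalues on $J^\perp$ are at least $\gamma>0$. Let $\Pi$ be the orthogonal projection onto $J$, and $\hat\Pi$ the orthogonal projection onto the span of the eigenvectors of $\hat M$ with eigenvalue at most $r$. If $\|\Delta\|\le r\le\gamma/2$, then*
$$\|\hat\Pi-\Pi\|\le\frac2\gamma\,\|\Delta\|.$$

*Proof.* Let $\hat Mz=\mu z$ with $|z|=1$, and write $z=a+b$ with $a\in J$ and $b\in J^\perp$. Then $\Delta z=\mu a+(\mu I-M)b$. The two terms lie in $J$ and $J^\perp$ respectively, so
$$|\Delta z|^2=\mu^2|a|^2+|(M-\mu I)b|^2.\tag{2}$$

If $\mu>\gamma/2$, then $\hat\Pi z=0$. So $(\hat\Pi-\Pi)z=-a$, and (2) gives $|a|\le\frac2\gamma|\Delta z|$.

If $\mu\le\gamma/2$, then (2) gives
$$r^2\ge|\Delta z|^2\ge\mu^2|a|^2+(\gamma/2)^2|b|^2 .$$
This forces $\mu\le r$, since otherwise the right side would be at least $\mu^2>r^2$. So $\hat\Pi z=z$ and $(\hat\Pi-\Pi)z=b$, and the same display gives $|b|\le\frac2\gamma|\Delta z|$.

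In both cases $|(\hat\Pi-\Pi)z|\le\frac2\gamma|\Delta z|$. Square, and sum over an orthonormal eigenbasis of $\hat M$. ∎

*Proof of Theorem 1.* Put $\Delta_n=\hat M_n-M_n$. This is the average of the independent matrices $H(X_j)-\Phi(\theta_j)$, which are centred by Lemma 4. Variances add, so
$$\mathbb E\|\Delta_n\|^2=v_n/n.\tag{3}$$
By Lemma 5, the event $\sqrt n\,\|\hat\Pi_n-\Pi\|>t$ implies that $\|\Delta_n\|>r_n$ or $\|\Delta_n\|>\gamma_nt/(2\sqrt n)$. Markov's inequality and (3) give (1).

Now assume (V) and (G), and let $(r_n)$ be admissible. Then $r_n\le\gamma_n/2$ for large $n$. The first term in (1) tends to zero, and the second is eventually at most $C/t^2$, with $C$ independent of $n$ and $t$. This is (R). ∎

## 3. Proof of Corollary 2

Since $H$ has degree at most $2g$, the difference $H(\theta+\varepsilon)-H(\theta)$ has degree at most $2g-1$ in $\theta$. Therefore
$$w(\theta)\le\mathbb E\|H(\theta+\varepsilon)-H(\theta)\|^2\le C\,(1+|\theta|^{4g-2}).$$
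By the strong law of large numbers, (V) holds almost surely.

Let $\nu$ be the law of $\theta_1$. Since $4g-2\ge2g$, the strong law also gives $M_n\to M_\infty=\int\Phi\,d\nu$ almost surely. Moreover, almost surely every $\theta_j$ lies in $\operatorname{supp}\nu$. If $p^\top M_\infty p=\int p^2d\nu=0$, then $p$ vanishes on $\operatorname{supp}\nu$, and so $p\in J$. Hence $M_\infty$ is positive definite on $J^\perp$, and (G) holds almost surely.

Apply Theorem 1 conditionally on $(\theta_j)$. Almost surely,
$$\sup_n\ \mathbb P\big(\sqrt n\,\|\hat\Pi_n-\Pi\|>t\ \big|\ (\theta_j)\big)\to0\qquad\text{as }t\to\infty.$$
Taking expectations and using bounded convergence gives (R). ∎

The second paragraph also verifies (G) for any deterministic sequence that lies in $\operatorname{supp}\nu$ and whose empirical moments up to order $2g$ converge to those of $\nu$.

## 4. Condition (G) is necessary

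Nothing in this section is used in the proofs above. Its purpose is to show that Theorem 1 has the full strength available.

Let $u_n\in J^\perp$ be a unit vector with $M_nu_n=\gamma_nu_n$. If (G) fails, fix an infinite set $N$ of integers along which $\gamma_n\to0$. By (V) and (3), $\|\Delta_n\|=O_{\mathbb P}(n^{-1/2})$.

### Proof of Theorem 3(a)

We claim that
$$\gamma_n+\|\Delta_n\|\le r_n\quad\Longrightarrow\quad\|\hat\Pi_n-\Pi\|\ge1.\tag{4}$$
Indeed, the left side gives $z^\top\hat M_nz\le r_n|z|^2$ on $J\oplus\mathbb Ru_n$. This space therefore meets $\hat J_n^\perp$ only in $0$, so $\dim\hat J_n>\dim J$. Hence $\hat J_n$ contains a unit vector $z\perp J$, and $(\hat\Pi_n-\Pi)z=z$.

Take $r_n=n^{-1/4}+\gamma_n\mathbf 1\{n\in N\}$. This cutoff is admissible, and the left side of (4) holds with probability tending to one along $N$. ∎

### Proof of Theorem 3(b)

Suppose that (R) holds for some cutoff. Fix a unit vector $p\in J$ and put $D_n=\hat\Pi_n-\Pi$. A symmetric matrix commutes with its spectral projections, so
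$$(M_n+\Delta_n)(\Pi+D_n)=(\Pi+D_n)(M_n+\Delta_n).$$
Multiplying by $u_n^\top$ on the left and by $p$ on the right gives
$$u_n^\top\Delta_np=-\gamma_n\,u_n^\top D_np+u_n^\top(D_n\Delta_n-\Delta_nD_n)p .$$
The right side is $o_{\mathbb P}(n^{-1/2})$ along $N$. The left side equals $S_n/n$, where
$$S_n=\sum_{j\le n}Y_{nj},\qquad Y_{nj}=u_n^\top H(X_j)\,p .$$
For each $n$, the $Y_{nj}$ are independent and centred. We obtain a contradiction by showing that $S_n^2$ is at least a constant times $n$, with probability bounded away from zero.

*Second moment.* The matrix $H(x)$ has the entries $x_k^2-\Sigma_{kk}$, so $w(\theta)\ge4(\min_k\Sigma_{kk})\,|\theta|^2$. By (V), there is a closed ball $B$ that contains at least half of $\theta_1,\dots,\theta_n$ for every $n$.

For any unit vector $u$, Lemma 4 gives $\mathbb E\,u^\top H(\theta+\varepsilon)p=u(\theta)p(\theta)$. This polynomial in $\theta$ is nonzero and vanishes at $\theta_1$, so it is not constant. Hence the polynomial $u^\top H(x)p$ is not constant either. As $\Sigma$ is positive definite, $\operatorname{Var}(u^\top H(\theta+\varepsilon)p)>0$. By continuity and compactness, this variance is at least some $c>0$ for all $|u|=1$ and $\theta\in B$. Thus $\mathbb E S_n^2\ge cn/2$.

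*Fourth moment.* The Gaussian $L^2$ and $L^4$ norms are equivalent on the finite-dimensional space of polynomials of degree at most $2g$. So there is $K\ge3$ with $\mathbb EY_{nj}^4\le K(\mathbb EY_{nj}^2)^2$ for all $n$ and $j$. It follows that
$$\mathbb ES_n^4=\sum_j\mathbb EY_{nj}^4+3\sum_{j\ne k}\mathbb EY_{nj}^2\,\mathbb EY_{nk}^2\le K(\mathbb ES_n^2)^2 .$$

The Paley–Zygmund inequality states that $\mathbb P(Z\ge\frac12\mathbb EZ)\ge(\mathbb EZ)^2/(4\,\mathbb EZ^2)$ for $Z\ge0$ with $0<\mathbb EZ^2<\infty$. With $Z=S_n^2$ it gives $\mathbb P(S_n^2\ge cn/4)\ge1/(4K)$ for every $n$. This is the required contradiction. ∎

### A counterexample to the statement without (G)

Take $d=g=2$, $\Sigma=I$ and
$$\theta_j=\big(\cos(1/j),\ \sin(1/j)\big).$$
Condition (A2) holds because the sequence is bounded. Condition (A1) holds because $\operatorname{Cov}(\operatorname{vec}H(\theta+\varepsilon))$ is continuous in $\theta$ and $\theta_j\to(1,0)$.

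Five distinct points of a circle lie on only one conic, so $J$ is spanned by $x^2+y^2-1$. The polynomial $y$ is a unit vector orthogonal to $J$, and hence
$$\gamma_n\le\frac1n\sum_{j\le n}j^{-2}\le\frac2n .$$
By (4), $\mathbb P(\|\hat\Pi_n-\Pi\|\ge1)\to1$ for every admissible cutoff.

The faulty step in [1] is in the proof of Lemma 4.4. It infers from $p_n\to p$ and $p_n^\top M_np_n\to0$ that $p(\theta_j)=0$ for all $j$. Here $p_n=p=y$ contradicts that inference.

Changing the estimator cannot repair the statement. The constant sequence $\theta_j'=(1,0)$ also satisfies (A1) and (A2). Its vanishing space $J'\supset J$ has dimension $5$, so its projection $\Pi'$ satisfies $\|\Pi'-\Pi\|=2$. The likelihood ratio $L_n=d\mathbb P/d\mathbb P'$ of the first $n$ observations satisfies
$$\mathbb E'L_n^2=\exp\Big(\sum_{j\le n}|\theta_j-\theta_j'|^2\Big)\le e^2 .$$
By Cauchy–Schwarz, $\mathbb P(A)\le e\,\mathbb P'(A)^{1/2}$ for every event $A$ determined by these observations. So an estimator that converges in probability to $\Pi'$ under $(\theta'_j)$ also converges to $\Pi'$ under $(\theta_j)$. No estimator is consistent for both sequences.

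## Appendix. The estimator is that of [1]

Write $\tilde x=(1,x)$. In [1, Theorem 3.7], an observation $x$ contributes the matrix $\mathcal L(T(x))$. Here $\mathcal L$ is the linear map on symmetric tensors with $\mathcal L(\tilde x^{\otimes2g})=\Phi(x)$, and
$$T(x)=\sum_{k=0}^g(-1)^k\binom{2g}{2k}\frac{(2k)!}{k!\,2^k}\ \operatorname{sym}\big(\tilde x^{\otimes(2g-2k)}\otimes\tilde\Sigma^{\otimes k}\big).$$
The matrix $\tilde\Sigma=\operatorname{diag}(0,\Sigma)$ is the covariance of $\tilde\eta=(0,\eta)$. (Its upper-left entry is misprinted as $1$ in [1]. For $g=1$ that would estimate the constant entry $1$ of $M_n$ by $0$. The explicit formula in [1, Corollary 3.8] corresponds to the entry $0$.)

For $y\in\mathbb R^{d+1}$, the binomial theorem and the moments of a scalar Gaussian give
$$\langle T(x),y^{\otimes2g}\rangle=\mathbb E\,(y^\top\tilde x+i\,y^\top\tilde\eta)^{2g}.$$
These values determine a symmetric tensor, so $T(x)=\mathbb E\,(\tilde x+i\tilde\eta)^{\otimes2g}$. The polynomial identity defining $\mathcal L$ also holds for complex $x$. Hence $\mathcal L(T(x))=\mathbb E\,\Phi(x+i\eta)=H(x)$.
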